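\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Tw}{\mathsf{T}}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
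\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gr}{Gr}

\title[Arithmetic mirror symmetry via coordinate rings]
{Arithmetic mirror symmetry for genus 1 curves\\ via homogeneous coordinate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lekili and Polishchuk identifying,
over $\Z[[t_1,\ldots,t_n]]$, the derived Fukaya category of a torus relative
to $n$ points with perfect complexes on the $n$-Tate curve. The equivalence is
obtained by sheafifying Floer complexes over the ring of theta functions, and
no classification of $A_\infty$-structures is needed. The same functor gives
their equivalences for the compact and wrapped Fukaya categories of the
punctured torus.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
\medskip

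Counts of triangles on a torus reproduce the multiplication of theta functions.
This was the first evidence for Kontsevich's homological mirror symmetry
conjecture (\cite{Ko}, \cite{PZ}). Lekili and Perutz \cite{LPe}, for one marked
point, and Lekili and Polishchuk \cite{LPo}, for several, proved a version of
the conjecture for the torus with integer coefficients. Much of their work goes
into controlling the higher products. The purpose of this paper is to show that
the triangles suffice.

Let $\T$ be a symplectic $2$-torus, $D=\{z_1,\ldots,z_n\}$ a set of $n\ge1$
points, and $\T_0=\T\setminus D$. Put $\La=\Z[[t_1,\ldots,t_n]]$. We write
$\FF(\T,D)$ for the relative Fukaya category over $\La$, and $\FF(\T_0)$,
$\WW(\T_0)$ for the compact and wrapped Fukaya categories over $\Z$. Let $T_n$
be the $n$-Tate curve over $\La$. Its fibre at $t=0$ is the N\'eron $n$-gon
$G_n$. We reprove the following two results of \cite{LPo}.

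\medskip\noindent
{\bf Theorem A.} {\it The triangulated categories $D^\pi\FF(\T,D)$ and
$\Perf(T_n)$ are $\La$-linearly equivalent.}
\medskip

The proof uses only the closed geodesics $L_m$ of slope $-m$, $m\in\Z$, in
$\T=\R^2/(n\Z\oplus\Z)$. It has three steps.

\begin{enumerate}
\item For $a<b$ the groups $HF^*(L_a,L_b)$ lie in degree $0$, and they compose
like the graded pieces of the homogeneous coordinate ring of $T_n$. Hence
$\bigoplus_d CF^*(L_{-d},K)$ can be sheafified to a complex $\Phi(K)$ on $T_n$.
By construction, $\Phi$ is bijective on $HF^*(L_a,L_b)$ for $a<b$.
\item {\it Any two} of the $L_m$ split-generate. The reason is that the Dehn
twists in them are isotopic to affine maps whose product turns every tangent
line clockwise.
\item Using the generators $L_0,L_1$ in the first argument of $\Hom$ and the
generators $L_2,L_3$ in the second, we see that $\Phi$ is fully faithful.
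\end{enumerate}

The functor $\Phi$ also makes sense for non-compact curves, and the rotation
in step (2) approximates these by compact objects. This gives the second
theorem.

\medskip\noindent
{\bf Theorem B.} {\it Let $R$ be a commutative Noetherian ring, and
$G_{n,R}=G_n\times\Spec R$.

(i) The triangulated categories $D^\pi(\FF(\T_0)\ot R)$ and $\Perf(G_{n,R})$
are $R$-linearly equivalent.

(ii) For regular $R$ this equivalence is the restriction of an $R$-linear
equivalence $D^\pi(\WW(\T_0)\ot R)\simeq D^b(\Coh G_{n,R})$. When $R$ is $\Z$
or a field, $D^b(\WW(\T_0)\ot R)$ is already split-closed.}
\medskip

\emph{Relation to previous work.} The proof of Theorem A in \cite{LPo}
identifies the moduli of $A_\infty$-structures on a finite-dimensional algebra
with a moduli space of pointed curves. This rests on the Hochschild cohomology
computations of \cite{LPo2}, on a representability theorem over $\Z$, and on a
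separate argument for $n=2$. The mirror is then located in the moduli space by
computing its coordinate ring. We keep only this last computation, and we
shorten it by a choice of marked points which makes Brion's formula
unnecessary. We also do not need generators or relations for the mapping class
group. From \cite{LPo} we take only the definitions of the two sides. Besides
the foundations of Floer theory and standard facts about derived categories and
projective schemes, our proof of Theorem A uses one outside result, Seidel's
exact triangle, and uses it only in the exact case over a field.

Several of the ingredients have precedents. The mirror of the torus was
recovered from a Floer-theoretic ring by Zaslow \cite{Za}, following Seidel.
The integral product formula in Sections \ref{mult-sec} and \ref{calc-sec} is
that of \cite{Gr}, \cite{LPe}, \cite{LPo}. Floer groups are viewed as graded
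modules over a coordinate ring in \cite{Ab}. A different passage from the ring
to the category is Polishchuk's uniqueness theorem for $A_\infty$-structures
over a field \cite{Po}, used recently by Bai and Haney \cite{BH} following a
proposal of Perutz and Siebert. The truncation in Section \ref{functor-sec} is
familiar from the work of Lunts and Orlov \cite{LO}. Step (2) is a variant of
Seidel's generation argument (\cite{Se02}, \cite[Cor.~5.8]{Se08}), in which a
product of twists is a shift; here the product only has to lower phases. Affine
models of Dehn twists are due to Thurston \cite{Th}. For other approaches to
mirror symmetry for punctured surfaces, including the equivalences of
Theorem B, see \cite{LPo3} and \cite{PS}.

\emph{Outline of Sections.} Section 1 constructs $\Phi$ in an abstract setting.
Section 2 describes the coordinate ring of $T_n$. Section 3 contains the
symplectic geometry and the proofs of the theorems. Lemma \ref{half-lem} and
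Section \ref{wrapped-sec} are needed only for Theorem B(ii).

\emph{Conventions.} Rings of coefficients are commutative and Noetherian. We
write $\lan\ldots\ran$ for the thick subcategory generated (``split-generated'')
by a set of objects, and $x_+=\max(x,0)$. The indices of $t_j$ and $z_j$ are
read modulo $n$.

\section{Homogeneous coordinate rings and dg-categories}

\subsection{The sheafification functor}\label{functor-sec}

Let $X$ be a projective scheme over a ring $R$, and let $\LL$ be an ample line
bundle with $H^{>0}(X,\LL^m)=0$ for all $m>0$. Set
\[ S=R\oplus\bigoplus_{m>0}H^0(X,\LL^m). \]
Then $X=\Proj S$. The sheafification $M\mapsto\widetilde M$ is an exact functor
from the category $\Gr S$ of graded $S$-modules to $\Qcoh X$. It depends only
on the components of $M$ of large degree, and it sends $S(b)$ to $\LL^b$
(\cite[II, \S\S4.5--4.6]{EGA}). The category $D(\Qcoh X)$ is compactly
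generated, its compact objects form $\Perf(X)$, and $\Perf(X)$ is
split-generated by the $\LL^m$, $m\in\Z$ (\cite[\S\S1--2]{Ne}).

Let $\CC$ be a small pretriangulated dg-category over $R$ such that
$\DD=H^0\CC$ is split-closed. Suppose that we are given objects
$(L_m)_{m\in\Z}$ and $R$-linear isomorphisms
\begin{equation}\label{ring-eq}
\Hom^*_\DD(L_a,L_b)\simeq S_{b-a}\qquad(a<b),
\end{equation}
with the right side in cohomological degree $0$, which take composition to
multiplication. Nothing is assumed for $a\ge b$.

\begin{prop}\label{functor-prop}
There is an $R$-linear exact functor $\Phi:\DD\to D(\Qcoh X)$ whose cohomology
sheaves are given, functorially in $K$, by
\begin{equation}\label{coh-eq}
\mathcal{H}^i\Phi(K)\simeq
\Bigl(\bigoplus_{d\in\Z}\Hom^i_\DD(L_{-d},K)\Bigr)^{\sim}.
\end{equation}
It sends $L_b$ to $\LL^b$ and is bijective on $\Hom^*(L_a,L_b)$ for $a<b$.
\end{prop}

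\begin{proof}
Define a dg-category $\cA$ with set of objects $\Z$ by
\[
\cA(a,b)=\begin{cases}
\tau_{\le0}\,\CC(L_a,L_b), & a<b,\\ R, & a=b,\\ 0, & a>b.
\end{cases}
\]
Here $\tau_{\le0}$ is the subcomplex spanned by the elements of negative degree
and the cocycles of degree $0$. There are evident dg-functors
$\CC\leftarrow\cA\to H^0\cA$. By \eqref{ring-eq} the second one is a
quasi-equivalence, so restriction along it is an equivalence
$D(H^0\cA)\to D(\cA)$ between derived categories of right modules
(\cite[\S6.1]{Ke}). Also by \eqref{ring-eq}, a right $H^0\cA$-module $M$ is the
same as a graded $S$-module $\bigoplus_dM(-d)$. Let $\Phi$ be the composition
\[
\DD\longrightarrow D(\cA)\simeq D(\Gr S)\longrightarrow D(\Qcoh X),
\]
where the first arrow restricts the module $\CC(-,K)$ to $\cA$ and the last is
sheafification. The middle equivalence preserves cohomology modules and
sheafification is exact, so \eqref{coh-eq} holds.

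Take $K=L_b$. In degrees $d>-b$ the module in \eqref{coh-eq} is $S(b)$ if $i=0$
and zero otherwise. Thus $\Phi(L_b)\simeq\LL^b$. For $a<b$, an element
$s\in S_{b-a}=\Hom(L_a,L_b)$ induces multiplication by $s$ on these modules in
degrees $d>-a$. So $\Phi(s)$ is the map $s:\LL^a\to\LL^b$. Since
$\Ext^*(\LL^a,\LL^b)=S_{b-a}$, the last assertion follows.
\end{proof}

\subsection{Characterization of the category of perfect complexes}

\begin{thm}\label{criterion-thm}
Assume that $\lan L_0,L_1\ran=\lan L_2,L_3\ran$ and that this subcategory
$\PP\subset\DD$ contains every $L_m$. Then $\Phi$ restricts to an equivalence
$\PP\simeq\Perf(X)$.
\end{thm}

\begin{proof}
Consider the maps
\begin{equation}\label{ff-eq}
\Hom^*(P,K)\to\Hom^*(\Phi P,\Phi K).
\end{equation}
In each variable, the objects for which \eqref{ff-eq} is bijective form a thick
subcategory. By Proposition \ref{functor-prop} it is bijective for
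$P\in\{L_0,L_1\}$ and $K\in\{L_2,L_3\}$, hence for all $P,K\in\PP$. As $\PP$ is
split-closed, its essential image is the thick subcategory generated by all the
$\LL^m$, which is $\Perf(X)$.
\end{proof}

\begin{lem}\label{half-lem}
Under the same assumptions, \eqref{ff-eq} is bijective for all $P\in\PP$ and
all $K\in\DD$.
\end{lem}

\begin{proof}
Let $\PP_{dg}\subset\CC$ be the full dg-subcategory on the objects of $\PP$. By
construction $\Phi$ factors as $\DD\to D(\PP_{dg})\to D(\Qcoh X)$. The first
functor is bijective on $\Hom^*(P,K)$ by the Yoneda lemma. The second is a
functor between compactly generated categories which commutes with direct sums
and is an equivalence on compact objects. It is therefore an equivalence.
\end{proof}

\section{The $n$-Tate curve}

\subsection{Construction}

We recall the definition given in \cite[\S2]{LPo}, which generalizes
\cite[VII]{DR}. Let $\TT_\infty$ be the integral scheme glued from the charts
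\[
U_i=\Spec\Z[t_1,\ldots,t_n][X_i,Y_{i+1}]/(X_iY_{i+1}-t_i),\qquad i\in\Z,
\]
by the rule $X_iY_i=1$. Let $\LL$ be the line bundle with a generator $e_i$
over $U_i$ and transition rule $e_{i-1}=X_ie_i$. Thus
\begin{equation}\label{rel-eq}
\begin{gathered}
X_{i-1}=t_{i-1}X_i,\qquad Y_{i+1}=t_iY_i,\\
e_{i+1}=Y_{i+1}e_i,\qquad e_{i-1}e_{i+1}=t_ie_i^2.
\end{gathered}
\end{equation}
Put $I=(t_1,\ldots,t_n)$. The ratio $e_k/e_i$ is $Y_{i+1}\cdots Y_k$ for $k>i$
and $X_{k+1}\cdots X_i$ for $k<i$. In both cases it lies in
$I^{|k-i|-1}\OO(U_i)$. So the $e_k$ are global sections of $\LL$, and on each
chart they tend to zero $I$-adically as $|k|\to\infty$.

The fibre of $\TT_\infty$ at $t=0$ is a chain of projective lines $C_i$,
$i\in\Z$. The sections $e_i,e_{i+1}$ are homogeneous coordinates on $C_i$, and
the other $e_k$ vanish there.

The group $n\Z$ acts on $(\TT_\infty,\LL)$ by shifting indices. The quotient of
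the $I$-adic completion is a flat proper formal curve over $\La$. Its special
fibre is $G_n$, on which $\LL$ is ample. The {\it $n$-Tate curve} $T_n$ is the
algebraization of this formal curve. It is flat and projective over $\La$, with
an ample line bundle again denoted by $\LL$. Sections of $\LL^m$ on $T_n$ are
the $n\Z$-invariant sections on the completion of $\TT_\infty$
(\cite[III, 5.1.4, 5.4.5]{EGA}). For a $\La$-algebra $R$ we write $T_{n,R}$ for
the base change.

\subsection{Theta functions}

For $m\ge1$ and $p\in\frac1m\Z$, write $p=i+l/m$ with $i\in\Z$ and
$0\le l\le m$, and set
\[
e_{m,p}=e_i^{m-l}e_{i+1}^l,\qquad
\theta_{m,p}=\sum_{k\in\Z}e_{m,p+kn}\in H^0(T_n,\LL^m).
\]

\begin{lem}\label{basis-lem}
For every $\La$-algebra $R$ and $m\ge1$ we have $H^{>0}(T_{n,R},\LL^m)=0$, and
the $\theta_{m,p}$, $p\in\frac1m\Z/n\Z$, form an $R$-basis of
$H^0(T_{n,R},\LL^m)$.
\end{lem}

\begin{proof}
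A section of $\LL^m$ on $G_n$ is an $n$-periodic sequence of forms of degree
$m$ in $(e_i,e_{i+1})$ such that, for each $i$, the two coefficients of $e_i^m$
agree. The reductions of the $\theta_{m,p}$ are a basis of such sequences. The
two extreme coefficients of a form can be prescribed independently, so the
normalization sequence gives $H^{>0}(G_n,\LL^m)=0$.

The complex $R\Gamma(T_n,\LL^m)$ is perfect and commutes with base change. We
have shown that the map $\La^{mn}\to R\Gamma(T_n,\LL^m)$ given by the
$\theta_{m,p}$ is a quasi-isomorphism modulo $I$. As $I$ lies in the Jacobson
radical of $\La$, it is a quasi-isomorphism by Nakayama's lemma. Now change the
base to $R$.
\end{proof}

\subsection{Multiplication of theta functions}\label{mult-sec}

Fix $m,m'\ge1$. For $p\in\frac1m\Z$, $q\in\frac1{m'}\Z$ and $j\in\Z$ put
\begin{equation}\label{ell-eq}
\begin{gathered}
E=E(p,q)=\frac{mp+m'q}{m+m'},\\
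\ell_j(p,q)=m(j-p)_++m'(j-q)_+-(m+m')(j-E)_+.
\end{gathered}
\end{equation}
The number $\ell_j(p,q)$ is a non-negative integer, and it vanishes unless $j$
is strictly between $p$ and $q$.

\begin{prop}\label{theta-prop}
For $p\in\frac1m\Z$ and $p'\in\frac1{m'}\Z$,
\begin{equation}\label{theta-eq}
\theta_{m,p}\,\theta_{m',p'}=\sum_{q\in p'+n\Z}\theta_{m+m',E(p,q)}
\prod_{j\in\Z}t_j^{\ell_j(p,q)}.
\end{equation}
\end{prop}

\begin{proof}
As rational sections on $\TT_\infty$,
\[
e_{m,p}=e_0^m\,Y_1^{mp}\prod_{j\ge1}t_j^{m(p-j)_+}\prod_{j\le0}t_j^{m(j-p)_+}.
\]
For $m=1$ this follows from \eqref{rel-eq} by induction on $|p|$. The general
case follows because the exponents are affine in $p$ on each interval
$[i,i+1]$. Since $(p-j)_+-(j-p)_+$ is affine in $p$, we get
\[
e_{m,p}\,e_{m',q}=e_{m+m',E(p,q)}\prod_jt_j^{\ell_j(p,q)}.
\]
The monomial in the $t_j$ is unchanged when $n$ is added to both $p$ and $q$.
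Summing over these simultaneous translations, and then over $q\in p'+n\Z$,
gives \eqref{theta-eq}.
\end{proof}

\section{Fukaya categories of the marked torus and homological mirror symmetry}

We use the category $\FF=\FF(\T,D)$ as defined in \cite[\S3]{LPo}. Its objects
are exact simple closed curves in $\T_0$ with an orientation, a spin structure
and a grading. Its morphism complexes are free of finite rank over $\La$, and a
polygon $u$ is counted with weight $\pm\prod_{j=1}^nt_j^{u\cdot z_j}$. Setting
$t=0$ gives $\FF(\T_0)$. We regard $D^\pi\FF$ as the thick subcategory
generated by the Yoneda modules in the derived category of
$A_\infty$-modules. In particular it has a dg-enhancement.

Up to quasi-equivalence $\FF$ does not depend on the position of the marked
points or on the Liouville form. We take
\[
\T=\R^2/(n\Z\oplus\Z),\qquad\omega=dx\wedge dy,\qquad z_j=(j,\tfrac12),
\]
with the horizontal line field. A grading of a curve $K$ is then a continuous
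{\it phase} $\alpha_K:K\to\R$ such that $TK$ makes the angle $\pi\alpha_K$ with
the horizontal. Choose a primitive $\lambda$ of $\omega|_{\T_0}$ equal to
$(\frac{r^2}2-\frac1{2\pi})d\vartheta$ in polar coordinates near each $z_j$. The
involution $\iota(x,y)=(-x,-y)$ preserves $\omega$ and $D$, so by averaging we
may assume that $\iota^*\lambda=\lambda$.

We need three standard facts.

\begin{itemize}
\item[(F1)] Graded curves which are Hamiltonian isotopic in $\T_0$ give
isomorphic objects. For transverse $K,K'$ the complex $\hom(K,K')$ can be taken
to have the basis $K\cap K'$, where a point has degree
$\lceil\alpha_{K'}-\alpha_K\rceil$ (\cite[\S\S11--13]{Se08}).

\item[(F2)] The product
$HF^*(K',K'')\ot HF^*(K,K')\to HF^*(K,K'')$ counts immersed triangles with
convex corners and sides on $K,K',K''$ in counterclockwise order. Record a
non-trivial spin structure by a point on the curve, called a star. A triangle
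whose corners have even degree has sign $(-1)^s$, where $s$ is the number of
stars on its boundary (\cite[\S7]{Se11}).

\item[(F3)] For an object $L$ and an $A_\infty$-module $M$ let
\[ \Tw_LM=\Cone\bigl(M(L)\ot\hom(-,L)\to M\bigr) \]
be the cone of evaluation. Let $k$ be a field, and let $L$ have the non-trivial
spin structure. Then $\Tw_LK\simeq\tau_L(K)$ over $\FF(\T_0)\ot k$ for every
object $K$, where $\tau_L$ is the graded right-handed Dehn twist
(\cite[Cor.~17.17]{Se08}).
\end{itemize}

\subsection{Generating objects}

For $m\in\Z$ let $L_m\subset\T$ be the image of the line $y=-mx$, oriented by
increasing $x$. It avoids $D$. It is exact, because $\iota$ preserves $\lambda$
and maps $L_m$ to itself reversing the orientation. Give $L_m$ the constant
phase
\[ \alpha_m=-\tfrac1\pi\arctan m\in(-\tfrac12,\tfrac12). \]
Fix an irrational number $\xi$, and give $L_m$ the non-trivial spin structure,
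with the star at its unique point on the circle $x=\xi$.

On $\R^2$ put $u=y+mx$ and $v=(1,-m)$. The affine map
\[ \rho_m(P)=P+n\bigl(u(P)+\tfrac12\bigr)v \]
descends to a symplectomorphism of $\T$ which fixes $D$ pointwise. We let it
act on gradings so that the phases of lines parallel to $v$ are unchanged.

\begin{lem}\label{rotation-lem}
(i) For every object $K$, the graded curves $\rho_m(K)$ and $\tau_{L_m}(K)$ are
Hamiltonian isotopic in $\T_0$.

\noindent
(ii) If $a\ne b$, there is $\eps>0$ such that $\rho_a\rho_b$ lowers the phase of
every tangent line by at least $\eps$.
\end{lem}

\begin{proof}
(i) The Dehn twist is $P\mapsto P+nh(u(P))v$, where $h$ is smooth,
non-decreasing, locally constant outside a small neighbourhood of $\Z$, and
satisfies
\[ h(u+1)=h(u)+1,\qquad h(u)+h(-u)=1. \]
Its standard grading also fixes the phases of lines parallel to $v$. The
function $g(u)=u+\frac12-h(u)$ is odd and $1$-periodic. So it has a periodic
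primitive and vanishes on $\frac12+\Z$. Therefore
$P\mapsto P+s\,n\,g(u(P))v$, $0\le s\le1$, is a Hamiltonian flow on $\T$ which
fixes $D$. It preserves the direction $v$, and composing with it deforms
$\tau_{L_m}$ to $\rho_m$.

(ii) The linear part of $\rho_m$ is the shear $w\mapsto w+n\,\omega(v,w)v$. It
acts on phases by a homeomorphism $f_m$ of $\R$ which commutes with
$\alpha\mapsto\alpha+1$ and fixes $\alpha_m+\Z$. Since
\[ \omega(w,d\rho_m(w))=-n\,\omega(v,w)^2, \]
we have $f_m(\alpha)<\alpha$ for all other $\alpha$. The sets $\alpha_a+\Z$ and
$\alpha_b+\Z$ are disjoint. So the continuous periodic function
$\alpha-f_af_b(\alpha)$ is positive, and we take $\eps$ to be its minimum.
\end{proof}

\begin{prop}\label{gen-prop}
For every $\La$-algebra $R$ and all $a\ne b$, the objects $L_a$ and $L_b$
split-generate $D^\pi(\FF\ot_\La R)$.
\end{prop}

\begin{proof}
Let $K$ be an object of $\FF$, and form the module
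$M_r=(\Tw_{L_a}\Tw_{L_b})^rK$ over $\La$. By the octahedral axiom there is an
exact triangle
\begin{equation}\label{approx-eq}
P_r\to K\to M_r\to P_r[1],\qquad P_r\in\lan L_a,L_b\ran.
\end{equation}
The groups $\Hom^*(K,M_r)$ are computed by $N=M_r(K)$, a bounded complex of
free $\La$-modules of finite rank.

Let $k$ be the residue field of a maximal ideal of $\La$. All the $t_j$ vanish
in $k$, and the formation of $M_r$ commutes with base change. So (F3) and
Lemma \ref{rotation-lem}(i) give
\[ H^*(N\ot_\La k)\simeq HF^*(K,(\rho_a\rho_b)^rK;k), \]
computed in $\T_0$. Choose $r$ with $r\eps>\max\alpha_K-\min\alpha_K+2$. By
Lemma \ref{rotation-lem}(ii) and (F1), applied after a small perturbation, this
cohomology lies in negative degrees, for every $k$.

If $H^i(N)$ is the top non-zero cohomology of $N$, then
$H^i(N\ot k)=H^i(N)\ot k$, and this is non-zero for some $k$ by Nakayama's
lemma. Hence $i<0$. So the map $K\to M_r$ in \eqref{approx-eq} vanishes, and
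$K$ is a direct summand of $P_r$. This remains true after tensoring with $R$.
\end{proof}

\subsection{Calculation of the triangle products}\label{calc-sec}

Let $a<b$ and $m=b-a$. The curves $L_a$ and $L_b$ meet transversely, in one
point $x^{ab}_p$ for each abscissa $p\in\frac1m\Z/n\Z$. Since
$-1<\alpha_b-\alpha_a<0$, all these points have degree $0$. So they form a basis
of $HF^*(L_a,L_b)$, over $\La$ or over any $\La$-algebra.

\begin{prop}\label{triangle-prop}
The isomorphisms $HF^*(L_a,L_b)\to H^0(T_n,\LL^{b-a})$ given by
$x^{ab}_p\mapsto\theta_{b-a,p}$ take composition to multiplication.
\end{prop}

\begin{proof}
Let $a<b<c$, $m=b-a$ and $m'=c-b$, and fix a representative $p\in\frac1m\Z$.
Lift a triangle with inputs $x^{ab}_p$ and $x^{bc}_{p'}$ to $\R^2$ so that its
first corner is $(p,-bp)$. The second corner is then $(q,-bq)$ for some
$q\in p'+n\Z$, and the sides lie on the lines
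\begin{equation}\label{lines-eq}
y=-bx+m(x-p),\qquad y=-bx,\qquad y=-bx-m'(x-q).
\end{equation}
Conversely, for each $q$ these lines bound exactly one triangle $\Delta_q$, and
its sides occur in the required order (see Figure \ref{fig}). Its third corner
has abscissa $E(p,q)$. If $q=p$, then $\Delta_q$ is a point. It counts once,
since a small Hamiltonian displacement of $L_c$ opens it into a small triangle.

For $j\in\Z$, the line $x=j$ cuts $\Delta_q$ in a segment, possibly empty, of
length $\ell_j(p,q)$. Indeed, as functions of a real variable $j$, both this
length and \eqref{ell-eq} vanish for $j\ll0$ and are piecewise linear, with
jumps of slope $m$, $m'$, $-(m+m')$ at $p$, $q$, $E$. The lines
\eqref{lines-eq} have integer coefficients, so the ends of the segment are at
integer heights. The lifts of $z_j$ on $x=j$ are at heights $\frac12+\Z$, so
the segment contains exactly $\ell_j(p,q)$ of them.

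The boundary of $\Delta_q$ crosses each line $x=\xi+kn$ twice or not at all. It
therefore carries an even number of stars, and the sign is $+1$. Thus
\[
x^{bc}_{p'}\cdot x^{ab}_p=\sum_{q\in p'+n\Z}x^{ac}_{E(p,q)}
\prod_{j\in\Z}t_j^{\ell_j(p,q)},
\]
which is \eqref{theta-eq}.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick,fill=gray!20] (0,0)--(4,0)--(2,2)--cycle;
\foreach \i in {0,...,4}{
  \draw[dotted] (\i,0)--(\i,2.2);
  \foreach \j in {0.5,1.5} \fill (\i,\j) circle (.05);}
\node at (0,-0.3) {\footnotesize $p=0$};
\node at (4,-0.3) {\footnotesize $q=4$};
\node at (2,-0.3) {\footnotesize $L_0$};
\node at (0.5,1) {\footnotesize $L_{-1}$};
\node at (3.5,1) {\footnotesize $L_1$};
\end{tikzpicture}
\caption{The triangle corresponding to $e_0e_4=t_1t_2^2t_3\,e_2^2$}
\label{fig}
\end{figure}

\subsection{Proofs of Theorems A and B(i)}

Let $R$ be a $\La$-algebra, $X=T_{n,R}$ and $\DD=D^\pi(\FF\ot_\La R)$. By
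Lemma \ref{basis-lem} and Proposition \ref{triangle-prop} we are in the setting
of Section \ref{functor-sec}. By Proposition \ref{gen-prop},
$\lan L_0,L_1\ran=\lan L_2,L_3\ran=\DD$. So Theorem \ref{criterion-thm} gives
an $R$-linear exact equivalence
\[
\Phi:D^\pi(\FF(\T,D)\ot_\La R)\xrightarrow{\ \sim\ }\Perf(T_{n,R}),
\qquad\Phi(L_m)\simeq\LL^m.
\]
Theorem A is the case $R=\La$. Theorem B(i) is the case in which all the $t_j$
map to zero in $R$. \qed

\subsection{The wrapped Fukaya category and the proof of Theorem B(ii)}
\label{wrapped-sec}

The category $\WW(\T_0)$ contains $\FF(\T_0)$ as a full subcategory. Its other
objects are graded, properly embedded arcs which are radial near the punctures
(see \cite{AS}, \cite{AAEKO}). The facts (F1) and (F3) extend as follows.

\begin{itemize}
\item[(W1)] Isotopic graded arcs are isomorphic. For arcs $K,K'$ in general
position, $\hom(K,K')$ has a basis consisting of the intersection points,
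graded as in (F1), and of the Reeb chords. A chord runs clockwise around a
puncture from an end of $K$ to an end of $K'$. If it turns through the angle
$\pi\beta>0$, its degree is $\alpha_{K'}-\alpha_K+\beta$. If one of the two
objects is compact there are no chords.

\item[(W2)] Over a field, $\Tw_{L_m}K\simeq\tau_{L_m}(K)$ also for an arc $K$.
\end{itemize}

The standard fact (W2) reduces to (F3) by closing up the arc, a device also
used in \cite{LPo}. Remove small discs around $D$, and isotope $K$ so that
$\int_K\lambda=0$. Attach a Weinstein $1$-handle at the ends of $K$, and extend
the line field so that the exact closed curve $\overline K=K\cup(\text{core})$
is graded. Apply Seidel's theorem to $L_m$ and $\overline K$ in the new surface,
and then the restriction functor of \cite{AS}. This functor sends $L_m$,
$\overline K$, $\tau_{L_m}\overline K$ to $L_m$, $K$, $\tau_{L_m}K$, and it
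identifies $HF^*(L_m,\overline K)$ with $HF^*(L_m,K)$.

The isotopy in Lemma \ref{rotation-lem}(i) is linear near each puncture. So it
also gives $\tau_{L_m}(K)\simeq\rho_m(K)$ for arcs.

Now let $X=G_{n,R}$ and $\DD=D^\pi(\WW(\T_0)\ot R)$.
Proposition \ref{functor-prop} gives a functor $\Phi:\DD\to D(\Qcoh X)$. On
$\PP=D^\pi(\FF(\T_0)\ot R)$ it is the equivalence of Theorem B(i).

\begin{prop}\label{wrapped-prop}
The functor $\Phi$ is fully faithful and takes values in $D^b(\Coh X)$.
\end{prop}

\begin{proof}
Let $K,K'$ be objects of $\WW(\T_0)$. Form the triangle \eqref{approx-eq} over
$\Z$, with $(a,b)=(0,1)$. We claim that there is a constant $c$, independent of
$r$ and $m$, such that
\begin{align*}
\Hom^j(M_r,K')&=0\quad\text{for }j<r\eps-c,\\
\Hom^j(L_m,M_r)&=0\quad\text{for }j>c-r\eps,\\
\Hom^j(L_m,K')&=0\quad\text{for }j<-c.
\end{align*}
Over a field, $M_r\simeq(\rho_0\rho_1)^rK$ has phases at most
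$\max\alpha_K-r\eps$, while $|\alpha_m|<\frac12$. So the claim follows from the
degree formulas, with $c$ independent of the field. Over $\Z$ each of these
groups is finitely generated, by (W1). Hence universal coefficients give the
claim over $\Z$, and then over $R$ after increasing $c$ by $1$.

By \eqref{coh-eq}, the cohomology of $\Phi M_r$ lies in degrees $\le c-r\eps$,
and that of $\Phi K'$ in degrees $\ge-c$. So $\Hom^j(\Phi M_r,\Phi K')=0$ for
$j<r\eps-2c$. For fixed $j$ and large $r$, the horizontal arrows in the square
\[
\begin{array}{ccc}
\Hom^j(K,K')&\longrightarrow&\Hom^j(P_r,K')\\
\downarrow&&\downarrow\\
\Hom^j(\Phi K,\Phi K')&\longrightarrow&\Hom^j(\Phi P_r,\Phi K')
\end{array}
\]
are therefore bijective. The right arrow is bijective by Lemma \ref{half-lem},
hence so is the left one.

By the same lemma, $H^*(X,\Phi K\ot\LL^{-m})=\Hom^*(L_m,K)$ is a finitely
generated $R$-module for every $m$. Embed $X$ in $\bP^N_R$ by a power of $\LL$,
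and let $F$ be the push-forward of $\Phi K$. Beilinson's resolution of the
diagonal \cite{Be} presents any $F\in D(\Qcoh\bP^N_R)$ as an iterated extension
of the complexes
\begin{equation}\label{Beilinson-eq}
R\Gamma(F(-j))\ot_R\Omega^j(j)[j],\qquad 0\le j\le N.
\end{equation}
In our case these are bounded with coherent cohomology, so the same holds for
$\Phi K$.
\end{proof}

For $i\in\Z$ and $s\in\{0,1\}$, let $A_{i,s}$ be the arc $y=\frac12-sx$,
$i<x<i+1$, with phase $\alpha_s$. Let $\nu_i:\bP^1_R\to X$ be the map induced by
$C_i\to G_n$.

\begin{lem}\label{arcs-lem}
One has $\Phi(A_{i,s})\simeq\nu_{i*}\OO(s-1)$.
\end{lem}

\begin{proof}
For $m'=s-b>0$, the curve $L_b$ meets $A_{i,s}$ at the abscissae
$q=i+(k+\frac12)/m'$, $0\le k<m'$, and these points have degree $0$. Sending the
$k$th point to $e_i^{m'-1-k}e_{i+1}^k$ gives an isomorphism
\[ \Hom^*(L_b,A_{i,s})\simeq H^0(\bP^1_R,\OO(s-b-1)). \]
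The product of this point with $x^{ab}_p$ counts those triangles
\eqref{lines-eq} which avoid $D$, where $p$ now runs through its class modulo
$n$.

If $p\notin[i,i+1]$, the triangle meets $D$. Indeed, either its third side
passes through an end of the arc, or it cuts one of the lines $x=i$, $x=i+1$ in
a segment with distinct integer ends. If $p=i+l/m$ with $0\le l\le m$, the
triangle avoids $D$, and its third corner has abscissa
\[ E(p,q)=i+\frac{k+l+\frac12}{m+m'}. \]
It therefore acts as multiplication by $e_i^{m-l}e_{i+1}^l$. The sign is $+1$ as
before: all spin structures on an arc are isomorphic, so we may put a star
wherever the arc crosses $x=\xi$.

Thus $\theta_{m,p}$ acts as multiplication by $\nu_i^*\theta_{m,p}$, and the
lemma follows from \eqref{coh-eq}.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
Let $\nu:\bigsqcup_{i=1}^n\bP^1_R\to X$ be given by the $\nu_i$. For a coherent
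sheaf $F$ on $X$, the kernel and cokernel of $F\to\nu_*\nu^*F$ are supported at
the nodes. They are iterated extensions of sheaves pushed forward along the
nodes $\Spec R\to X$, and these maps factor through $\nu$. So $D^b(\Coh X)$ is
generated, as a triangulated category, by push-forwards of coherent sheaves
along the $\nu_i$. By \eqref{Beilinson-eq} with $N=1$, it is generated by the
sheaves $Q\ot_R\nu_{i*}\OO(s-1)$, where $s\in\{0,1\}$ and $Q$ is a finitely
generated $R$-module.

If $R$ is regular, each such $Q$ is perfect. By Lemma \ref{arcs-lem} the
$\Phi(A_{i,s})$ then split-generate $D^b(\Coh X)$. Together with
Proposition \ref{wrapped-prop} this shows that $\Phi:\DD\to D^b(\Coh X)$ is an
equivalence. If $R$ is $\Z$ or a field, each $Q$ has a finite free resolution,
so no direct summands are needed. Then $\Phi$ is already essentially surjective
on $D^b(\WW(\T_0)\ot R)$, and this category is therefore split-closed.
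\end{proof}

\end{document}
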